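# A short proof of the diffusion limit in shallow-water random waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez proved that the forward mode amplitudes in a randomly perturbed Pekeris waveguide, coupled through guided, radiating and evanescent modes, converge to a diffusion. We give a short proof. One Gaussian integration by parts yields both tightness and a closed equation for the mean. Tensor products of solutions solve an equation of the same type, so this closed equation determines every moment. The proof needs neither the Markov property of the medium nor a non-resonance condition.

## 1. Known results and what is new

Kohler and Papanicolaou [2] derived the diffusion limit for an open random waveguide, neglecting evanescent modes. Bounded waveguides are treated in [3], and their evanescent modes in [4]. The theorem with all three kinds of modes is the main result of Gomez [1, Theorem 4.1]. We use the numbering of the arXiv version. Later papers adapt or quote this result [5, 6, 7], and I know of no simpler proof of it than the original.

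The table compares that proof [1, §6.1–6.2] with ours.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Non-adapted evanescent term | Auxiliary process, block averaging, fourth-moment computation | Lemma 1, which does not use adaptedness |
| Tightness | First corrector, Gaussian supremum bounds, Kushner's criterion | Lemma 1 and Kolmogorov's criterion |
| Identification of the limit | Two more correctors, martingale problem in Hilbert space | Lemma 1 and averaging of a deterministic linear equation |

**What is new** is this proof, and in particular Lemma 1. It gives the full theorem, with three improvements over [1] that require no additional argument.

- The longitudinal covariance need not be exponential. It may be band-limited, as the justification of forward scattering in [1, §3.4] asks.
- Resonances between the guided wavenumbers are allowed.
- All joint moments converge.

**Credit.** Gaussian integration by parts is known in wave propagation as the Furutsu–Novikov formula [8]. The second-order equation for the mean, and its use on products, are classical formal tools [9]. Averaging out the phases is the usual step in weak coupling limits [10]. Rigorous moment methods for random Schrödinger equations, such as [11, 12], use Duhamel series and sums over pairings; we need neither. The stochastic differential equation for the non-resonant limit appears in [7].

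We use no lemma from [1]. Besides elementary Itô calculus and functional analysis, we use three textbook facts.

- **Kolmogorov's criterion** [13, Theorem I.2.1]. If a continuous Banach-valued process on $[0,L]$ satisfies $\mathbb E\|Z(t)-Z(s)\|^4\le C|t-s|^2$, then the fourth moment of its $\frac15$-Hölder seminorm is bounded in terms of $C$ and $L$.
- **Method of moments** [14, §30]. If every moment of $Z_\epsilon$ converges to that of a bounded real variable $Z$, then $Z_\epsilon\to Z$ in distribution.
- **Uniqueness** [15, §5.2, §5.4]. A linear Itô equation in $\mathbb R^n$ has a unique solution, and its martingale problem is well posed.

## 2. The theorem

### Modes

Fix $k,d,L>0$, $n_1>1$ and $0<\xi<k^2$. Equip $I=\{1,\dots,N\}\sqcup(\xi,k^2)$ with counting plus Lebesgue measure, and put
$$\mathcal H=L^2(I)=\mathbb C^N\oplus L^2(\xi,k^2).$$
The letters $j,l$ denote guided indices in $\{1,\dots,N\}$, and $p,q,\nu$ denote points of $I$. The wavenumbers are $\beta_1>\dots>\beta_N>k$ and $\beta_\gamma=\sqrt\gamma$. Write $\omega_{pq}=\beta_q-\beta_p$.

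On $[0,d]$, the Pekeris modes $\phi_j$ and $\phi_\gamma$ ($-\infty<\gamma<k^2$) are real sine functions with amplitudes $A_j$ and $A_\gamma$. With $\zeta=d\sqrt{k^2-\gamma}$ and $\eta=d\sqrt{n_1^2k^2-\gamma}\ge\zeta$,
$$A_\gamma^2=\frac{d\,\zeta}{\pi(\zeta^2\sin^2\eta+\eta^2\cos^2\eta)}\le\frac1{\pi\sqrt{k^2-\gamma}}.\tag{1}$$

### Medium

Let $V$ be a continuous, real, centred Gaussian field on $[0,d]\times[0,\infty)$ with
$$\mathbb E\,V(x,z)V(x',s)=\gamma_0(x,x')\,c(z-s),\qquad c(0)=1,\qquad\int_{\mathbb R}(1+|s|)|c(s)|\,ds<\infty .$$
The case considered in [1] is $c(s)=e^{-a|s|}$. Write $V_z=V(\cdot,z)$, and let $|v|$ be the norm of $v\in L^2(0,d)$.

Diagonalising $\gamma_0$ gives
$$V_z=\sum_\alpha g_\alpha(z)e_\alpha,\qquad \sum_\alpha|e_\alpha|^2=\mathbb E|V_0|^2<\infty .$$
Here the $e_\alpha$ are orthogonal, and the $g_\alpha$ are independent Gaussian processes with covariance $c$. For each $z$ the series converges in every moment. Every bounded bilinear map $\Phi$ therefore satisfies
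$$\mathbb E\,\Phi[V_z,V_s]=c(z-s)\sum_\alpha\Phi[e_\alpha,e_\alpha].\tag{2}$$

### Equation

For real $v,v'\in L^2(0,d)$ put $C_{pq}[v]=\int_0^d\phi_p\phi_qv\,dx$, with the same notation for evanescent indices $\gamma<0$. Define
$$K_{pq}[v]=\frac{k^2C_{pq}[v]}{2\sqrt{\beta_p\beta_q}},\qquad
J_{pq}(s)[v,v']=\frac{ik^4e^{i\beta_qs}}{4\sqrt{\beta_p\beta_q}}\int_{-\infty}^{-\xi}C_{p\gamma}[v]\,C_{\gamma q}[v']\,\frac{e^{-\sqrt{|\gamma|}\,|s|}}{\sqrt{|\gamma|}}\,d\gamma .$$
Let $\ell=L/\epsilon$. The operators $\mathbf H^{aa}$ and $\mathbf G^{aa}$ of [1] have the kernels
$$H(z)_{pq}=ie^{i\omega_{pq}z}K_{pq}[V_z],\qquad G(z)_{pq}=e^{i\omega_{pq}z}\int_0^\ell J_{pq}(s-z)[V_z,V_s]\,ds .$$
For $y\in\mathcal H$, let $u$ solve
$$u'(z)=\big(\sqrt\epsilon\,H(z)+\epsilon\,G(z)\big)u(z),\qquad u(0)=y,\qquad 0\le z\le\ell .\tag{3}$$
Then $X^\epsilon(t)=u(t/\epsilon)$ is the process $\mathbf T^{\xi,\epsilon}(t)(y)$ of [1].

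By (1), the function $h_p=A_p/\sqrt{\beta_p}$ belongs to $L^2(I)$, and
$$|K_{pq}[v]|\le Ch_ph_q|v|,\qquad |J_{pq}(s)[v,v']|\le Ch_ph_q\,\rho(s)\,|v||v'|,\tag{4}$$
where
$$\rho(s)=\int_\xi^\infty e^{-\sqrt x\,|s|}\,\frac{dx}x,\qquad \int_{\mathbb R}(1+|s|)\rho(s)\,ds=2\int_\xi^\infty(x^{-3/2}+x^{-2})\,dx<\infty .$$
In particular, all these kernels are Hilbert–Schmidt. Since $K$ is real and symmetric, $H(z)$ is skew-adjoint.

### Limit

Put
$$R_{pq,p'q'}=\mathbb E\,K_{pq}[V_0]K_{p'q'}[V_0],\qquad\chi(\omega)=\int_0^\infty c(s)e^{i\omega s}ds,\qquad\hat c(\omega)=\chi(\omega)+\chi(-\omega)\ge0 .$$
The real coefficients of [1] are given by
$$\Gamma^c_{jl}+i\Gamma^s_{jl}=2R_{jl,jl}\,\chi(\omega_{jl})\quad(j\ne l),\qquad \Gamma^{c,s}_{jj}=-\sum_{l\ne j}\Gamma^{c,s}_{jl},\qquad\Gamma^1_{jl}=2R_{jj,ll}\,\chi(0),$$
$$\Lambda^c_j+i\Lambda^s_j=2\int_\xi^{k^2}R_{j\gamma,j\gamma}\,\chi(\omega_{j\gamma})\,d\gamma,\qquad i\kappa_j=\int_{\mathbb R}c(s)\,\mathbb EJ_{jj}(s)[V_0,V_0]\,ds .$$
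Let $\Delta$ be the diagonal $N\times N$ matrix with entries
$$\Delta_{jj}=\tfrac12(\Gamma^c_{jj}-\Gamma^1_{jj}-\Lambda^c_j)+\tfrac i2(\Gamma^s_{jj}-\Lambda^s_j)+i\kappa_j
=i\kappa_j-\int_IR_{j\nu,j\nu}\,\chi(\omega_{j\nu})\,d\nu .\tag{5}$$

For each $\alpha$ and each value $\omega\ge0$ of the $\omega_{jl}$, take independent Brownian motions $b_{\alpha,\omega}$ with $\mathbb E|b_{\alpha,\omega}(t)|^2=t$. They are real for $\omega=0$ and circular complex for $\omega>0$. Put $b_{\alpha,-\omega}=\overline{b_{\alpha,\omega}}$ and
$$W_{jl}=i\sqrt{\hat c(\omega_{jl})}\sum_\alpha K_{jl}[e_\alpha]\,b_{\alpha,\omega_{jl}} .$$
This is a Brownian motion in the skew-Hermitian matrices. Writing $x^+=x$ and $x^-=\bar x$, we have for all signs $\sigma,\sigma'$
$$\mathbb E\,W^\sigma_{jl}(1)W^{\sigma'}_{j'l'}(1)=-\sigma\sigma'R_{jl,j'l'}\,\hat c(\omega_{jl})\,\mathbf 1\{\sigma\omega_{jl}+\sigma'\omega_{j'l'}=0\}.\tag{6}$$
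Extend $\Delta$ and $W$ by zero on $L^2(\xi,k^2)$, and let $X$ solve the Itô equation
$$dX=\Delta X\,dt+dW\,X,\qquad X(0)=y.\tag{7}$$
The radiating part of $X$ is constant, so this equation is finite-dimensional.

> **Theorem.** Let $\mathcal H_w$ be $\mathcal H$ with its weak topology. For every $y\in\mathcal H$, as $\epsilon\to0$, the process $X^\epsilon$ converges in distribution to $X$ in $C([0,L],\mathcal H_w)$. All joint moments of the variables $\langle X^\epsilon(t),\lambda\rangle$ and their conjugates converge as well.
>
> If the numbers $\omega_{jl}$, $j\ne l$, are distinct, then $X$ is the unique diffusion starting from $y$ with generator
> $$\begin{aligned}\mathcal L={}&\sum_j\big(\Delta_{jj}T_j\partial_j+\overline{\Delta_{jj}}\,\bar T_j\bar\partial_j\big)+\sum_{j\ne l}\Gamma^c_{jl}|T_l|^2\partial_j\bar\partial_j+\sum_{j,l}\Gamma^1_{jl}T_j\bar T_l\,\partial_j\bar\partial_l\\&-\frac12\sum_{j,l}\big(\Gamma^1_{jl}+\mathbf 1_{j\ne l}\Gamma^c_{jl}\big)\big(T_jT_l\,\partial_j\partial_l+\bar T_j\bar T_l\,\bar\partial_j\bar\partial_l\big),\end{aligned}$$
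> where $\partial_j=\partial_{T_j}$ and $\bar\partial_j=\partial_{\bar T_j}$.

This $\mathcal L$ is Gomez's $\mathcal L_1+\mathcal L_{2,\xi}+\mathcal L_{3,\xi}$ with like terms collected. The distinctness condition is also assumed in [1], where it is stated inside the proof, in §6.2.3.

## 3. The key lemma

**Lemma 1.** For $z,s\in[0,\ell]$, let $H_z[v]$ and $G_{z,s}[v,v']$ be deterministic operators on a separable Hilbert space. Assume that they are measurable in $(z,s)$, real-linear in $v$ and in $v'$, and that
$$H_z[v]^*=-H_z[v],\qquad\|H_z[v]\|\le M|v|,\qquad\|G_{z,s}[v,v']\|\le M\rho(z-s)|v||v'| .$$
They may depend on $\epsilon$, but $M$ may not. Let $u$ solve (3) with a fixed deterministic $y$ and
$$H(z)=H_z[V_z],\qquad G(z)=\int_0^\ell G_{z,s}[V_z,V_s]\,ds .$$
Then, for small $\epsilon$ and uniformly on $[0,\ell]$,
$$\frac d{dz}\mathbb Eu(z)=\epsilon\Big(\mathbb EG(z)+\int_0^z\mathbb E[H(z)H(s)]\,ds\Big)\mathbb Eu(z)+O(\epsilon^{3/2})\quad\text{a.e.},\tag{8}$$
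$$\mathbb E\|u(z)-u(z_0)\|^4\le C\epsilon^2(z-z_0)^2 .\tag{9}$$

**Proof.** Write $F=\mathcal O(\delta)$ if, for every $m\ge1$, we have $\mathbb E\|F\|^m\le C_m\delta^m$ for $\epsilon\le\epsilon_m$. The constants $C_m,\epsilon_m$ must not depend on $\alpha$ or on positions in $[0,\ell]$. Such bounds can be multiplied, summed and integrated, by the inequalities of Hölder and Minkowski. Clearly $H(z)$ and $G(z)$ are $\mathcal O(1)$.

*Step 1: the propagator.* Let $U(z,s)$, $s\le z$, be the propagator of (3). Since $H$ is skew-adjoint and $\rho$ is integrable,
$$\|U(z,s)\|\le\exp\Big(\epsilon\int_0^\ell\|G\|\Big)\le e^{C\epsilon Y},\qquad Y=\int_0^\ell|V_s|^2ds .$$
The covariance operator of $V$ on $L^2((0,d)\times(0,\ell))$ has eigenvalues $\theta_i\le\|c\|_{L^1}\mathbb E|V_0|^2$, with sum $\ell\,\mathbb E|V_0|^2$. Also $(1-2x)^{-1/2}\le e^{2x}$ on $[0,\frac14]$. So for any fixed $b>0$ and small $\epsilon$,
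$$\mathbb Ee^{b\epsilon Y}=\prod_i(1-2b\epsilon\theta_i)^{-1/2}\le e^{2bL\,\mathbb E|V_0|^2}.$$
This gives the first bound below, and integrating (3) gives the second:
$$U(z,s)=\mathcal O(1),\qquad U(z,s)-\mathrm{Id}=\mathcal O\big(\sqrt\epsilon\,(z-s)\big).\tag{10}$$

*Step 2: integration by parts.* Fix $z$. For a functional $F$ of the whole field, put
$$\partial_\alpha F=\frac d{d\tau}F\big(V+\tau\,c(\cdot-z)e_\alpha\big)\Big|_{\tau=0}.$$
The field $V-g_\alpha(z)c(\cdot-z)e_\alpha$ is uncorrelated with the standard normal variable $g_\alpha(z)$, hence independent of it. Integration by parts in this one variable gives
$$\mathbb E[g_\alpha(z)F]=\mathbb E[\partial_\alpha F],\tag{11}$$
provided $F$ is $C^1$ in $\tau$ and $F,\partial_\alpha F$ are square integrable. The functionals below are smooth in $\tau$, because the coefficients of (3) are polynomials in $\tau$. Their integrability follows from (10) and Step 3.

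To use (11), write (3) as
$$u'(z)=\sum_\alpha g_\alpha(z)B_\alpha u(z),\qquad B_\alpha=\sqrt\epsilon\,H_z[e_\alpha]+\epsilon\int_0^\ell G_{z,s}[e_\alpha,V_s]\,ds .\tag{12}$$
Expectations may be taken term by term, since the series for $V_z$ converges in every moment. Note that $B_\alpha=\sqrt\epsilon H_z[e_\alpha]+\mathcal O(\epsilon|e_\alpha|)$.

*Step 3: the derivatives.* For any $z'\in[0,\ell]$, variation of constants gives
$$\partial_\alpha u(z')=\int_0^{z'}U(z',s)\Big(\sqrt\epsilon\,c(s-z)H_s[e_\alpha]+\epsilon\,\partial_\alpha G(s)\Big)u(s)\,ds .$$
By bilinearity,
$$\|\partial_\alpha G(s)\|\le M|e_\alpha|\int_0^\ell\rho(s-s')\big(|c(s-z)|\,|V_{s'}|+|c(s'-z)|\,|V_s|\big)\,ds' .$$
Since $c$ and $\rho$ are integrable, the term containing $\partial_\alpha G$ contributes $\mathcal O(\epsilon|e_\alpha|)$, and
$$\partial_\alpha u(z')=\mathcal O(\sqrt\epsilon\,|e_\alpha|).\tag{13}$$
For $z'=z$, replace $U(z,s)$ by $\mathrm{Id}$ and $u(s)$ by $u(z)$ in the term containing $H_s$. By (10) and $\int|s\,c(s)|\,ds<\infty$, this also costs $\mathcal O(\epsilon|e_\alpha|)$. Thus
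$$\partial_\alpha u(z)=\sqrt\epsilon\int_0^zc(z-s)H_s[e_\alpha]\,ds\;u(z)+\mathcal O(\epsilon|e_\alpha|).$$
The product rule now gives
$$\partial_\alpha\big(B_\alpha u(z)\big)=\epsilon\,\Theta_\alpha u(z)+\mathcal O(\epsilon^{3/2}|e_\alpha|^2),\tag{14}$$
where
$$\Theta_\alpha=\int_0^\ell c(z-s)G_{z,s}[e_\alpha,e_\alpha]\,ds+\int_0^zc(z-s)H_z[e_\alpha]H_s[e_\alpha]\,ds .$$
The operator $\Theta_\alpha$ is deterministic, and $\|\Theta_\alpha\|\le C|e_\alpha|^2$.

*Step 4: conclusion.* By (11) and (12), $\mathbb Eu'(z)=\sum_\alpha\mathbb E\,\partial_\alpha(B_\alpha u(z))$. Insert (14) and sum the $\Theta_\alpha$ using (2). This proves (8).

For (9), let $z\ge z_0$, $w=u(z)-u(z_0)$ and $\psi(z)=\mathbb E\|w\|^4$. Again by (11) and (12),
$$\begin{aligned}\psi'(z)&=4\sum_\alpha\mathbb E\,\partial_\alpha\Big(\|w\|^2\operatorname{Re}\langle B_\alpha u,w\rangle\Big)\\&\le4\sum_\alpha\mathbb E\Big[\|w\|^2\Big(3\|\partial_\alpha w\|\,\|B_\alpha u\|+\|w\|\,\|\partial_\alpha(B_\alpha u)\|\Big)\Big].\end{aligned}$$
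The factor multiplying $\|w\|^2$ in the last line is $\mathcal O(\epsilon|e_\alpha|^2)$, by (10) and (12)–(14). Cauchy–Schwarz gives $\psi'\le C\epsilon\sqrt\psi$. Since $\psi(z_0)=0$, we obtain $\sqrt{\psi(z)}\le C\epsilon(z-z_0)$. ∎

## 4. Proof of the theorem

### 4.1 The limit process

By (5), (6) and Itô's formula,
$$d|X_j|^2=\Big(\sum_l\Gamma^c_{jl}|X_l|^2-\Lambda^c_j|X_j|^2\Big)dt+2\operatorname{Re}\big(\bar X_j(dW\,X)_j\big).\tag{15}$$
Sum over $j$. The columns of $\Gamma^c$ sum to zero, $W$ is skew-Hermitian and $\Lambda^c_j\ge0$. Hence
$$d\|X\|^2=-\sum_j\Lambda^c_j|X_j|^2dt,\qquad\text{so}\qquad\|X(t)\|\le\|y\| .\tag{16}$$

Suppose that the $\omega_{jl}$, $j\ne l$, are distinct. Then $\omega_{jl}=\omega_{j'l'}$ only if $(j,l)=(j',l')$, or if $j=l$ and $j'=l'$. So (6) gives the covariations
$$d[X_j,\bar X_l]=\Big(\Gamma^1_{jl}X_j\bar X_l+\mathbf 1_{j=l}\sum_{l'\ne j}\Gamma^c_{jl'}|X_{l'}|^2\Big)dt,$$
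$$d[X_j,X_l]=-\big(\Gamma^1_{jl}+\mathbf 1_{j\ne l}\Gamma^c_{jl}\big)X_jX_l\,dt .$$
Thus $X$ has generator $\mathcal L$.

Conversely, $\mathcal L$ annihilates functions of the radiating coordinates, so these are constant for any diffusion with generator $\mathcal L$. The guided part solves the martingale problem of a linear Itô equation in $\mathbb C^N$, so its law is unique. This proves the last assertion of the theorem. Distinctness is not used again.

### 4.2 Convergence of moments

Fix times $t_1,\dots,t_n\in[0,L]$ and signs $\sigma_1,\dots,\sigma_n$. For a path $x$ in $\mathcal H$, put
$$\Pi_tx=x^{\sigma_1}(t\wedge t_1)\otimes\dots\otimes x^{\sigma_n}(t\wedge t_n)\in L^2(I^n).$$
We show that $\mu_\epsilon(t)=\mathbb E\,\Pi_tX^\epsilon$ converges in norm to $\mu(t)=\mathbb E\,\Pi_tX$.

For an operator $F$ on $\mathcal H$ with kernel $F_{pq}$, let $F^{(r)}$ act on the $r$-th variable of $L^2(I^n)$ with kernel $F^{\sigma_r}_{pq}$. Itô's product rule gives $\mu'=\mathcal A\mu$, where
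$$\mathcal A(t)=\sum_r\mathbf 1_{t<t_r}\Delta^{(r)}+\sum_{r<r'}\mathbf 1_{t<t_r\wedge t_{r'}}\,\mathbb E\big[W^{(r)}(1)W^{(r')}(1)\big].$$

By the ordinary product rule, $z\mapsto\Pi_{\epsilon z}X^\epsilon$ solves (3) with the coefficients
$$\sum_r\mathbf 1_{\epsilon z<t_r}H^{(r)}(z)\qquad\text{and}\qquad\sum_r\mathbf 1_{\epsilon z<t_r}G^{(r)}(z).$$
These satisfy the hypotheses of Lemma 1, by (4). So (8) gives $\mu_\epsilon'=\mathcal A_\epsilon\mu_\epsilon+O(\sqrt\epsilon)$, where, with $z=t/\epsilon$,
$$\mathcal A_\epsilon(t)=\sum_r\mathbf 1_{t<t_r}\mathbb EG^{(r)}(z)+\sum_{r,r'}\mathbf 1_{t<t_r}\int_0^z\mathbf 1_{t-\epsilon s<t_{r'}}\,\mathbb E\big[H^{(r)}(z)H^{(r')}(z-s)\big]ds .$$
These operators are bounded uniformly in $t$ and $\epsilon$. We claim that
$$Q_\epsilon(t):=\int_0^t(\mathcal A_\epsilon-\mathcal A)\longrightarrow0\quad\text{in operator norm, uniformly on }[0,L].\tag{17}$$

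*End effects.* By (2),
$$\mathbb EG(z)_{pq}=e^{i\omega_{pq}z}\int_{-z}^{\ell-z}c(s)\,\mathbb EJ_{pq}(s)[V_0,V_0]\,ds .$$
Extend this integral to $\mathbb R$. In $\mathcal A_\epsilon$, also extend $\int_0^z$ to $\int_0^\infty$, and replace $\mathbf 1_{t-\epsilon s<t_{r'}}$ by $\mathbf 1_{t<t_{r'}}$. For fixed $s$, each change affects a set of $t$ of measure at most $\epsilon|s|$. Hence $Q_\epsilon$ changes by at most $C\epsilon\int|s|\,(|c(s)|+\rho(s))\,ds$.

After these changes, $\mathcal A_\epsilon(t)$ becomes
$$\sum_r\mathbf 1_{t<t_r}D^{(r)}(t/\epsilon)+\sum_{r<r'}\mathbf 1_{t<t_r\wedge t_{r'}}S^{rr'}(t/\epsilon),$$
where $S^{rr'}$ acts on the variables $r$ and $r'$. Write $\sigma=\sigma_r$ and $\sigma'=\sigma_{r'}$. From (2) and $H(z)^\sigma_{pq}=i\sigma e^{i\sigma\omega_{pq}z}K_{pq}[V_z]$, the kernels are
$$D(z)_{pq}=e^{i\omega_{pq}z}\Big(\int_{\mathbb R}c(s)\,\mathbb EJ_{pq}(s)[V_0,V_0]\,ds-\int_IR_{p\nu,\nu q}\,\chi(\omega_{q\nu})\,d\nu\Big),$$
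$$S^{rr'}(z)_{pq,p'q'}=-\sigma\sigma'e^{i(\sigma\omega_{pq}+\sigma'\omega_{p'q'})z}\,R_{pq,p'q'}\big(\chi(-\sigma\omega_{pq})+\chi(-\sigma'\omega_{p'q'})\big).$$

*Averaging.* Each kernel has the form $fe^{i\Omega z}$, with $\Omega$ real and $f$ square integrable by (4). By dominated convergence,
$$\sup_{t\le L}\Big\|\int_0^tf\,\big(e^{i\Omega\tau/\epsilon}-\mathbf 1_{\Omega=0}\big)d\tau\Big\|_{L^2}\le\big\|f\,\mathbf 1_{\Omega\ne0}\min(L,2\epsilon/|\Omega|)\big\|_{L^2}\longrightarrow0 .$$
The $L^2$ norm of a kernel bounds its operator norm. So only $f\mathbf 1_{\Omega=0}$ survives in (17).

The phase $\Omega$ is strictly monotone in each continuous index. Up to a null set, $\{\Omega=0\}$ therefore involves guided indices only. For $D$ it is the set $p=q=j$, where $f=\Delta_{jj}$ by (5). For $S^{rr'}$, the two values of $\chi$ add up to $\hat c(\omega_{pq})$ on $\{\Omega=0\}$, so the surviving kernel is (6). These are exactly the terms of $\mathcal A$, which proves (17).

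Finally, $\mu_\epsilon(0)=\mu(0)$, and an integration by parts in $t$ gives
$$\mu_\epsilon(t)-\mu(t)=\int_0^t\mathcal A_\epsilon(\mu_\epsilon-\mu)+Q_\epsilon(t)\mu(t)-\int_0^tQ_\epsilon\mu'+O(\sqrt\epsilon).$$
By (17) and Gronwall's inequality, $\mu_\epsilon\to\mu$ uniformly. Pairing $\mu_\epsilon(L)$ with product vectors gives the convergence of all joint moments.

### 4.3 Convergence in distribution

Let $\mathcal B_M$ be the set of paths with $\|x(t)\|\le M$ and $\|x(t)-x(s)\|\le M|t-s|^{1/5}$. Closed balls of $\mathcal H$ are weakly compact and metrisable. By Arzelà–Ascoli, $\mathcal B_M$ is compact in $C([0,L],\mathcal H_w)$.

By (9), $\mathbb E\|X^\epsilon(t)-X^\epsilon(s)\|^4\le C|t-s|^2$. The same holds for $X$, by (7), (16) and Burkholder's inequality. Given $\delta>0$, Kolmogorov's criterion provides $M$ such that $X$, and each $X^\epsilon$ with $\epsilon$ small, lies in $\mathcal B_M$ with probability at least $1-\delta$.

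Let $F$ be a continuous real function on $C([0,L],\mathcal H_w)$ with $|F|\le1$. The real polynomials in the real and imaginary parts of the $\langle x(t),\lambda\rangle$ separate paths. By Stone–Weierstrass, one of them, $P$, is within $\delta$ of $F$ on $\mathcal B_M$. So is its truncation $\tilde P=(-1)\vee(P\wedge1)$.

By §4.2, every moment of $P(X^\epsilon)$ converges to that of $P(X)$, which is bounded by (16). The method of moments gives $\mathbb E\tilde P(X^\epsilon)\to\mathbb E\tilde P(X)$. Therefore
$$\limsup_{\epsilon\to0}\big|\mathbb EF(X^\epsilon)-\mathbb EF(X)\big|\le6\delta .$$
Since $\delta$ is arbitrary, the theorem is proved. ∎

## 5. Consequences

Two further theorems of [1] follow quickly. We do not treat the high-frequency results of [1, §5.2–5.3], which concern the deterministic system (18) below.

**Removing the cutoff** [1, Theorem 4.2]. Let $y\in\mathbb C^N\oplus L^2(0,k^2)$. For $\xi\ge0$, let $X^\xi$ solve (7) with drift $\Delta^\xi$, starting from $y$ with its component on $(0,\xi)$ removed. Use the same $W$ for all $\xi$, which is possible because $W$ does not depend on $\xi$.

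The $\gamma$-integrands defining $\Lambda^c_j$, $\Lambda^s_j$ and $\kappa_j$ are $O(|\gamma|^{-1/2})$ near $0$, by (1) and $c\in L^1$. So $\Delta^0$ is well defined, and $\|\Delta^\xi-\Delta^0\|\le C\sqrt\xi$ for small $\xi$. The guided part $Z$ of $X^\xi-X^0$ solves
$$dZ=\Delta^\xi Z\,dt+dW\,Z+(\Delta^\xi-\Delta^0)X^0dt,\qquad Z(0)=0 .$$
As in (16), $d\|Z\|^2\le2C\sqrt\xi\,\|y\|\,\|Z\|\,dt$. Hence, almost surely,
$$\sup_{t\le L}\|X^\xi(t)-X^0(t)\|\le CL\sqrt\xi\,\|y\|+\|y\mathbf 1_{(0,\xi)}\| .$$
The right side tends to $0$ with $\xi$, so $X^\xi\to X^0$ in the norm topology, uniformly on $[0,L]$.

**Exponential decay** [1, Theorem 5.1]. The mean powers $P_j(t)=\mathbb E|X^0_j(t)|^2$ equal $\lim_{\xi\to0}\lim_{\epsilon\to0}\mathbb E|X^\epsilon_j(t)|^2$, by the convergence of moments. By (15) they satisfy
$$P'=-\mathsf MP,\qquad \mathsf M=\operatorname{diag}(\Lambda^c)-\Gamma^c .\tag{18}$$
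Suppose that $\Gamma^c$ is irreducible and $P(0)\ne0$. As in [7], apply the Perron–Frobenius theorem. The least eigenvalue $\Lambda_\infty$ of the symmetric matrix $\mathsf M$ has a unit eigenvector $v$ with positive entries. Since $v\cdot P(t)=e^{-\Lambda_\infty t}\,v\cdot P(0)$ and $P\ge0$,
$$\lim_{t\to\infty}\frac1t\log\sum_jP_j(t)=-\Lambda_\infty=-\min_{x\ge0,\ \|x\|=1}\langle\mathsf Mx,x\rangle .$$
Moreover $\Lambda_\infty\ge\sum_j\Lambda^c_jv_j^2$, which is positive as soon as one $\Lambda^c_j$ is.
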